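\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\NuBF}{\mathrm{Nu}_{\mathrm{BF}}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the logarithmic limitation of the background field
method in Rayleigh--B\'enard convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Rayleigh--B\'enard convection at infinite Prandtl number between no-slip
plates, the background field method bounds the Nusselt number by the Dirichlet
energy of any temperature profile that satisfies a stability condition. Nobili
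and Otto proved that this energy is at least of order
$\Ra^{1/3}(\ln\Ra)^{1/15}$. This matches the upper bound of Otto and Seis, and
shows that the method cannot give the true scaling of the heat flux. We give a
short, self-contained proof of their theorem, under the same hypotheses and with
the same exponent. It uses three kinds of test functions: a power of the sine, a
perturbation of $z\sinh z$, and $z^2$ times a slowly varying cut-off.
\end{abstract}

\tableofcontents

\section{Introduction}

A layer of very viscous fluid heated from below is described by the Boussinesq
system at infinite Prandtl number,
\begin{equation}\label{RBC}
\partial_tT+u\cdot\nabla T=\Delta T,\qquad
-\Delta u+\nabla p=\Ra\,Te_z,\qquad \nabla\cdot u=0\qquad\text{for }0<z<1 .
\end{equation}
The velocity $u$ vanishes on both plates. The temperature $T$ equals $1$ at
$z=0$ and $0$ at $z=1$, and all fields are periodic in the horizontal variables
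$y$. The question is how the mean upward heat flux, the Nusselt number
\[
\Nu=\int_0^1\langle(uT-\nabla T)\cdot e_z\rangle\,dz ,
\]
grows with the Rayleigh number $\Ra$. The brackets denote the average over $y$
and over long times.

Malkus \cite{Ma} predicted $\Nu\sim\Ra^{1/3}$. Howard \cite{Ho} turned the search
for upper bounds into a variational problem, which Busse \cite{Bu} and, at
infinite Prandtl number, Chan \cite{Ch} studied through hierarchies of nested
boundary layers. The background field method of Doering and Constantin \cite{DC}
produces an upper bound from each stable temperature profile; let $\NuBF$ be the
best such bound. With a profile that rises logarithmically away from the plates,
Doering, Otto and Reznikoff \cite{DOR} obtained
$\NuBF\lesssim\Ra^{1/3}(\ln\Ra)^{1/3}$, and Otto and Seis \cite{OS} lowered the
power of the logarithm to $\frac1{15}$. The numerical and asymptotic study of
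Ierley, Kerswell and Plasting \cite{IKP} had indicated that the optimal profile
carries a logarithmic correction. Nobili and Otto \cite{NO} then proved that
$\frac1{15}$ cannot be improved.

\begin{theorem*}[Nobili and Otto]
For $\Ra\gg1$ one has $\NuBF\gtrsim\Ra^{1/3}(\ln\Ra)^{1/15}$.
\end{theorem*}

The Nusselt number itself is smaller. Building on the use of the maximum
principle by Constantin and Doering \cite{CD}, Otto and Seis \cite{OS} showed
$\Nu\lesssim\Ra^{1/3}(\ln\ln\Ra)^{1/3}$; see Chanillo and Malchiodi \cite{CM} for
the removal of the logarithm. The theorem thus exhibits a real gap between $\Nu$
and $\NuBF$. The surveys \cite{FAW,No} give more context.

The purpose of this paper is to prove the theorem in a few pages. The only
earlier proof we know of is that of \cite{NO}, and we keep its plan: an average
of the profile over dilations is almost increasing, it grows logarithmically, and
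its drop near the plate is limited by its slope further up. We also take from
\cite{NO} the use of scaling and reflection, the test functions $z^2v(\ln z)$
with a width in $\ln z$ proportional to their position, and the idea of
perturbing $z\sinh z$. No result of \cite{NO} is used. The simplification comes
from four changes (lemma numbers refer to the arXiv version of \cite{NO}).
\begin{itemize}
\item The non-negative averaging kernel of \cite[Lemma 1]{NO} is replaced by an
explicit one, obtained from a single test function at two wave numbers.
\item We average with the convolution of this kernel with itself. The boundary
conditions then pass directly to the averaged profile, and
\cite[Lemma 4]{NO} is not needed.
\item Near the plate we prescribe the temperature and solve for the velocity.
One energy estimate replaces the operator identities and the fixed point
argument behind \cite[Lemma 3]{NO}. It also yields a rough comparison between the
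slopes at two different heights.
\item That comparison lets us absorb the error terms in the proof of logarithmic
growth. Any smooth cut-off will then do, whereas \cite[Lemma 2]{NO}, the longest
step there, needs a test function and a weight designed together to control the
sign of these terms.
\end{itemize}

\subsection{The background field method and the main result}

Measure lengths in units of $\Ra^{-1/3}$. The layer then has height
$H=\Ra^{1/3}$, the factor $\Ra$ disappears from \eqref{RBC}, and $\Nu$ is divided
by $H$. Write $T=\tau(z)+\theta$ with $\tau(0)=1$ and $\tau(H)=0$, and put
$\xi=\tau'$ and $w=u\cdot e_z$. The method rests on the identity
\[
\Nu=\int_0^H\xi^2\,dz-\int_0^H\langle2\xi w\theta+|\nabla\theta|^2\rangle\,dz ,
\]
which gives $\Nu\le\int_0^H\xi^2\,dz$ whenever the last integral is non-negative
for all $\theta$ vanishing on the plates. For a Fourier mode of horizontal wave
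number $k>0$, the Stokes equation reads $k^2\theta=\Lk_kw$. Here and below
\[
\Lk_k=\Big(\frac{d^2}{dz^2}-k^2\Big)^2,\qquad
D_k(w)=\int\Big(k^{-2}\big((\Lk_kw)'\big)^2+(\Lk_kw)^2\Big)\,dz .
\]
The profile is called \emph{stable} if
\begin{equation}\label{stab}
2\int_0^H\xi\,w\,\Lk_kw\,dz+D_k(w)\ge0
\end{equation}
for all $k>0$ and all real $w\in W^{5,2}(0,H)$ with $w=w'=\Lk_kw=0$ at $z=0$ and
$z=H$. As in \cite{NO}, every wave number is allowed, which corresponds to an
infinite horizontal period. The number $\NuBF$ is the infimum of
$\int_0^H\xi^2\,dz$ over the stable profiles with $\tau(0)=1$ and $\tau(H)=0$.
In these units the theorem takes the following form.

\begin{theorem}[{\cite[Theorem 1]{NO}}]\label{main}
Let $\tau$ be stable, with $\tau(0)=1$ and $\tau(H)=0$. If $H\gg1$, then
\[
\int_0^H\Big(\frac{d\tau}{dz}\Big)^2dz\gtrsim(\ln H)^{1/15}.
\]
In particular, $\NuBF\gtrsim(\ln H)^{1/15}$.
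\end{theorem}

All constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ are universal, and
$H\gg1$ means that $H$ exceeds a universal constant. We write $\|\cdot\|$ for the
$L^2$ norm of a function on its interval of definition. We assume
$\|\xi\|<\infty$, since otherwise there is nothing to prove.

Section~\ref{sec:char} explains the mechanism and states three lemmas.
Section~\ref{sec:main} deduces Theorem~\ref{main} from them, and
Section~\ref{sec:lemmas} proves them.

\section{Properties of stable profiles}\label{sec:char}

\subsection{The reduced stability condition}

This subsection is motivation only. Following \cite{NO}, drop the term $D_k$ from
\eqref{stab}. The limit $k\to\infty$ then gives $\xi\ge0$. For $k=0$ and
$w=z^2v(s)$, where $s=\ln z$ and $v$ varies slowly, one finds
$ww''''\approx-(v^2)'$. This suggests that $z\xi$ is essentially non-decreasing
in $s$. If so, the slope at $z\sim1$ is at most of order $1/\ln H$ times the rise
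of $\tau$ over $(1,H)$.

The difficulty is that the approximation fails at the lower end of the support of
$v$, where $ww''''$ has the wrong sign. We do not try to correct this sign. If
$v$ has width $\sigma$, the error per unit of $s$ is $O(\sigma^{-2})$ times the
largest local average of $z|\xi|$. Its total effect over all widths
$\sigma\ge\lambda$ carries a factor $1/\lambda$, so it can be absorbed once local
averages are bounded by averages over long ranges of $s$. Estimate
\eqref{compare} below provides this bound.

\subsection{The full stability condition: statement of the lemmas}

We shall work from the lower plate only. Let $\Sc(h)$ be the set of
$\zeta\in L^2(0,h)$ such that
\begin{equation}\label{S}
2\int_0^h\zeta\,w\,\Lk_kw\,dz+D_k(w)\ge0
\end{equation}
for all $k>0$ and all real $w\in W^{5,2}(0,\infty)$ that vanish on $[h,\infty)$
and satisfy $w=w'=\Lk_kw=0$ at $z=0$. The slope of a stable profile belongs to
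$\Sc(H)$. The set $\Sc(h)$ is convex. With the notation
$\zeta_\ell(z)=\ell^4\zeta(\ell z)$, we have
\begin{equation}\label{scaling}
\zeta\in\Sc(h)\quad\Longrightarrow\quad\zeta_\ell\in\Sc(h')
\quad\text{for all }\ell>0,\ h'\le h/\ell .
\end{equation}
Indeed, testing $\zeta$ with $w(\cdot/\ell)$ at wave number $k/\ell$ gives
$\ell^{-7}$ times the inequality \eqref{S} for $\zeta_\ell$.

The first lemma replaces $\xi$ by a slope that is almost non-negative at every
point.

\begin{lemma}[Approximate monotonicity]\label{L1}
There are universal constants $c_0,C_0>0$ such that, for $\tau$ as in
Theorem~\ref{main}, some $\bar\xi\in\Sc(H)$ satisfies
\[
\bar\xi(z)\ge-C_0z^{-4},\qquad\int_0^H\bar\xi\,dz\le-c_0,\qquad
\|\bar\xi\|\le\|\xi\| .
\]
\end{lemma}

Let $\Ac(h)$ consist of those $\zeta\in\Sc(h)$ with $\zeta\ge-C_0z^{-4}$. This
lower bound is invariant under $\zeta\mapsto\zeta_\ell$, so \eqref{scaling} also
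holds for $\Ac$. We use the bound in the form
\begin{equation}\label{abs}
0\le|\zeta|-\zeta\le2C_0z^{-4}.
\end{equation}
The second lemma controls the region $z<1$ by the slope on $(1,e)$. The third
controls the slope on $(1,e)$ by the variation over the bulk.

\begin{lemma}[Boundary layer]\label{L2}
For $\zeta\in\Ac(e)$ and $0<\delta\le1/e$,
\begin{align}
-\int_0^1\zeta\,dz&\lesssim\delta^{1/2}\|\zeta\|
 +\delta^{-5/2}\Big(1+\int_1^e|\zeta|\,dz\Big),\label{drop}\\
\int_\delta^{e\delta}|\zeta|\,dz&\lesssim\int_1^e|\zeta|\,dz+\delta^{-5}.
\label{compare}
\end{align}
\end{lemma}

\begin{lemma}[Logarithmic growth]\label{L3}
For $h\gg1$ and $\zeta\in\Ac(h)$,
\[
\int_1^e|\zeta|\,dz\lesssim1+\frac1{\ln h}\int_1^h|\zeta|\,dz .
\]
\end{lemma}

\section{Proof of the main theorem}\label{sec:main}

Let $h\gg1$ and $\zeta\in\Ac(h)$. By \eqref{drop} and Lemma~\ref{L3}, there is a
universal $C_1$ such that, for all $0<\delta\le1/e$,
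\[
-\int_0^1\zeta\,dz\le C_1\delta^{1/2}\|\zeta\|
+C_1\delta^{-5/2}\Big(1+\frac1{\ln h}\int_1^h|\zeta|\,dz\Big).
\]
Choose $\delta$ so that $C_1\delta^{-5/2}=\ln h$. The last integral then has
coefficient $1$, and by \eqref{abs} it is at most $\int_1^h\zeta\,dz+C_0$. Moving
$\int_1^h\zeta\,dz$ to the left gives
\begin{equation}\label{key}
-\int_0^h\zeta\,dz\lesssim\ln h+(\ln h)^{-1/5}\|\zeta\| .
\end{equation}

Now take $\bar\xi$ from Lemma~\ref{L1}, and apply \eqref{key} with
\[
\zeta=\bar\xi_\ell,\qquad h=H/\ell,\qquad\ell=\Lambda(\ln H)^{1/3},
\]
where $\Lambda\ge1$ is a universal constant chosen below. We have
$-\int_0^h\zeta\,dz\ge c_0\ell^3$ and $\|\zeta\|\le\ell^{7/2}\|\xi\|$, and
$\sqrt H\le h\le H$ for $H\gg1$. Hence, with $C_2$ independent of $\Lambda$,
\[
c_0\Lambda^3\ln H\le C_2\ln H+C_2\Lambda^{7/2}(\ln H)^{\frac76-\frac15}\|\xi\| .
\]
Fix $\Lambda$ with $c_0\Lambda^3\ge2C_2$. Since $\frac76-\frac15=1-\frac1{30}$,
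we obtain $\|\xi\|\gtrsim(\ln H)^{1/30}$, which is Theorem~\ref{main}.\qed

\section{Proofs of the lemmas}\label{sec:lemmas}

\subsection{Approximate monotonicity: proof of Lemma \ref{L1}}

\underline{A non-negative kernel.}
Let $a(t)=\sin^5t$ on $[0,\pi]$ and $a=0$ elsewhere, so that
$a\in W^{5,2}(\mathbb R)$. From $(\sin^n)''=n(n-1)\sin^{n-2}-n^2\sin^n$ we get
\[
\Lk_ka=120\sin t-(680+40k^2)\sin^3t+(25+k^2)^2\sin^5t\qquad\text{on }[0,\pi].
\]
Therefore $\phi:=a\,\Lk_1a+40^{-2}a\,\Lk_{40}a$ satisfies
\[
\phi\ge\sin^6t\,\big(120-800\sin^2t+1600\sin^4t\big)
=\sin^6t\,\big(20+(40\sin^2t-10)^2\big)>0\qquad\text{on }(0,\pi).
\]
Moreover $\phi$ is symmetric about $\pi/2$, and $\phi(t)\lesssim t^6$. If
$0\le x<x+\pi r\le H$, then \eqref{stab} with $w=a((\cdot-x)/r)$ and $k=\kappa/r$
reads
\[
2r^{-3}\int_0^\pi\xi(x+rt)\,(a\,\Lk_\kappa a)(t)\,dt+r^{-7}D_\kappa(a)\ge0 .
\]
Combining $\kappa=1$ and $\kappa=40$ gives
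$\int_0^\pi\xi(x+rt)\phi(t)\,dt\gtrsim-r^{-4}$. Let $X$ be a random variable in
$(0,\frac12)$ with density proportional to $\phi(2\pi\,\cdot)$. With $r=z/2\pi$,
the last inequality becomes
\begin{equation}\label{pos}
\E\,\xi(x+zX)\gtrsim-z^{-4}\qquad\text{for }z>0,\quad0\le x\le H-\tfrac z2 .
\end{equation}

\noindent\underline{Averaging over dilations.}
Let $Y$ be an independent copy of $X$, and put $R=X+Y\in(0,1)$. Then $R$ and
$1-R$ have the same law, and $\gamma:=\E R^{-3}$ satisfies
$1\le\gamma\le\E X^{-3}<\infty$. The reflected profile $1-\tau(H-z)$ is stable
and has the same boundary values and the same energy as $\tau$. Reflection
changes $\E\,\tau(RH)$ into $1-\E\,\tau(RH)$, so we may assume
$\E\,\tau(RH)\le\frac12$. Define
\[
\bar\xi(z)=\gamma^{-1}\,\E\big[R\,\xi(Rz)\big]
=\gamma^{-1}\,\E\big[R^{-3}\xi_R(z)\big],\qquad0<z<H .
\]
The second expression is an average of the slopes $\xi_R$, which lie in $\Sc(H)$
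by \eqref{scaling}. Hence $\bar\xi\in\Sc(H)$. The first expression gives
\[
\|\bar\xi\|\le\gamma^{-1}\E\big[R^{1/2}\big]\|\xi\|\le\|\xi\|,\qquad
\int_0^H\bar\xi\,dz=\frac{\E\,\tau(RH)-1}{\gamma}\le-\frac1{2\gamma}.
\]
Finally, by the symmetry between $X$ and $Y$,
\[
\gamma\,\bar\xi(z)=\E\big[(X+Y)\,\xi(zX+zY)\big]
=2\,\E\big[Y\,\xi(zY+zX)\big]\gtrsim-z^{-4},
\]
where we conditioned on $Y$ and used \eqref{pos} with $x=zY\le H-\frac z2$.\qed

\subsection{The boundary layer: proof of Lemma \ref{L2}}

\underline{The test function.}
Both estimates come from one construction with $k=1$. It prescribes the product
$w\theta$ approximately, in the spirit of the boundary layer solutions of
\cite{Ho,Ch}. Let $0<\eps\le1$, and let $f$ be a smooth function on $[0,e]$ with
\[
|f|\le1,\qquad|f'|\lesssim1/z,\qquad f=0\ \text{ on }[0,\delta/2].
\]
Put $\alpha=\int_0^e|f|z^{-1/2}\,dz$, and note that $\alpha\le4$. The function
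$w_0=z\sinh z$ satisfies $\Lk_1w_0=0$ and $w_0\ge z^2$. Let $w_1$ be the smooth
solution of the coercive problem
\[
\Lk_1w_1=\eps f/w_0\quad\text{in }(0,e),\qquad
w_1=w_1'=0\quad\text{at }z=0\text{ and }z=e .
\]
Testing with $w_1$ and using $|w_1(z)|\le z^{3/2}\|w_1''\|$, we find
\[
\|w_1''\|^2\le\eps\int_0^e\frac{|f||w_1|}{z^2}\,dz\le\eps\alpha\|w_1''\| .
\]
Thus $\|w_1''\|\le\eps\alpha$, and the ratio $q=w_1/w_0$ satisfies
\begin{equation}\label{ratio}
|q|\le\eps\alpha\sqrt{2/\delta}\qquad\text{on the support of }f .
\end{equation}
In particular $w_1$ is bounded in $W^{2,2}(0,e)$ by a universal constant. The
equation $w_1''''=2w_1''-w_1+\eps f/w_0$ and its derivative then give such a
bound in $W^{5,2}(1,e)$.

Fix a smooth cut-off $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on
$[2,\infty)$, and let $w=\eta\,(w_0+w_1)$. On $(0,1)$ we have
\[
\Lk_1w=\eps f/w_0,\qquad w\,\Lk_1w=\eps f\,(1+q),
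\]
so $w$ is admissible in \eqref{S}. On $(1,e)$ the $W^{5,2}$ bound gives
$|w\,\Lk_1w|\lesssim1$. Since $|f/w_0|+|(f/w_0)'|\lesssim z^{-3}$ and $f$
vanishes below $\delta/2$, we also have $D_1(w)\lesssim1+\eps^2\delta^{-5}$.
Dividing \eqref{S} by $\eps$, we conclude that
\begin{equation}\label{wall}
-\int_0^1\zeta\,f\,(1+q)\,dz\lesssim
\frac1\eps\Big(1+\int_1^e|\zeta|\,dz\Big)+\eps\delta^{-5}.
\end{equation}

\noindent\underline{Argument for \eqref{drop}.}
Take $\eps=\delta^{5/2}$ and $f=\chi(z/\delta)$, where $0\le\chi\le1$ is a fixed
smooth function that vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. By
\eqref{ratio}, $|fq|\le6\delta^2$. Hence $f(1+q)$ differs from $1$ by at most
$7\delta^{1/2}$ in $L^2(0,1)$. Now \eqref{drop} follows from \eqref{wall} and the
Cauchy--Schwarz inequality.

\medskip
\noindent\underline{Argument for \eqref{compare}.}
Take $\eps=\frac1{12}$ and $f=-\chi(z/\delta)$, where now $0\le\chi\le1$ is
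supported in $[\frac12,4]$ and equals $1$ on $[1,e]$. Then
$\alpha\le4\sqrt\delta$, so $|q|\le\frac12$ on the support of $f$. The function
$g=-f(1+q)$ therefore takes values in $[0,\frac32]$. It vanishes below $\delta/2$
and is at least $\frac12$ on $[\delta,e\delta]\subset(0,1]$. By \eqref{abs} and
\eqref{wall},
\[
\frac12\int_\delta^{e\delta}|\zeta|\,dz\le\int_0^1|\zeta|\,g\,dz
\le\int_0^1\zeta\,g\,dz+8C_0\delta^{-3}
\lesssim\int_1^e|\zeta|\,dz+\delta^{-5}.
\]
This proves the lemma.\qed

\subsection{Logarithmic growth: proof of Lemma \ref{L3}}

Put $S=\ln h$ and $\mu(s)=e^s|\zeta(e^s)|$, so that $|\zeta|\,dz=\mu\,ds$ for
$z=e^s$. Fix $V\in C_c^\infty(1,2)$ with $0\le V\le1$ and $V=1$ on
$[\frac54,\frac74]$. We compare the short and the long averages
\[
n(s)=\int_s^{s+1}\mu\,ds',\qquad
m(\sigma)=\int_\sigma^{2\sigma}\mu(s)\,V\Big(\frac s\sigma\Big)^2\,\frac{ds}s .
\]
Let
\[
N=\sup_{0\le s\le S/4}n(s)<\infty,\qquad B=\frac1S\int_0^S\mu\,ds .
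\]
Since $\int_1^e|\zeta|\,dz=n(0)\le N$, it suffices to prove $N\lesssim1+B$.

\medskip
\noindent\underline{The long averages are almost increasing.}
For $1\le\sigma\le S/8$, consider
\[
w=z^2v(\ln z),\qquad v(s)=V(s/\sigma),\qquad k=\sigma^{-1}e^{-2\sigma}.
\]
Then $w$ is supported in $(e^\sigma,e^{2\sigma})$, where $kz\le1/\sigma$, and
$v^{(j)}=O(\sigma^{-j})$ for $0\le j\le5$. Direct differentiation gives
\[
z^2\Lk_kw=v''''+2v'''-v''-2v'-2(kz)^2(v''+3v'+2v)+(kz)^4v .
\]
On the support of $w$ we thus have
\[
w\,\Lk_kw=-(v^2)'+O(\sigma^{-2}),\qquad
\Lk_kw=O(z^{-2}),\qquad(\Lk_kw)'=O(z^{-3}).
\]
It follows that
$D_k(w)\lesssim k^{-2}e^{-5\sigma}+e^{-3\sigma}\lesssim\sigma^2e^{-\sigma}$. By
\eqref{abs}, replacing $\zeta$ by $|\zeta|$ in \eqref{S} costs only
$O(e^{-3\sigma})$. Therefore
\[
\int\mu\,(v^2)'\,ds\lesssim\frac1{\sigma^2}\int_\sigma^{2\sigma}\mu\,ds
+\sigma^2e^{-\sigma}\lesssim\frac{N+1}\sigma .
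\]
The left-hand side equals $-\sigma m'(\sigma)$, because
$\sigma\partial_\sigma\big[V(s/\sigma)^2\big]=-s\,(v^2)'(s)$. So
\[
-m'(\sigma)\lesssim\frac{N+1}{\sigma^2}\qquad\text{for }1\le\sigma\le S/8 .
\]
For $S/8\le\sigma\le S/2$, the definition of $m$ gives $m(\sigma)\le8B$.
Integrating down from $S/8$, we obtain
\begin{equation}\label{long}
m(\sigma)\lesssim B+\frac{N+1}\sigma\qquad\text{for }1\le\sigma\le S/2 .
\end{equation}

\noindent\underline{The long averages control the short ones.}
Apply \eqref{compare} to $\zeta_\ell$, with $\ell=e^t$ and $\delta=e^{s-t}$, and
divide by $\ell^3$. The result is
\begin{equation}\label{two}
n(s)\lesssim n(t)+e^{2t-5s}\qquad\text{for }s+1\le t\le S-1 .
\end{equation}
Let $4\le\lambda\le S/4$ and $0\le s\le S/4$, and put $\sigma=s+\lambda\le S/2$.
Every $t\in[\frac54\sigma,\frac32\sigma]$ is allowed in \eqref{two}, and
satisfies
\[
[t,t+1]\subset[\tfrac54\sigma,\tfrac74\sigma],\qquad
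2t-5s\le3\sigma-5s\le3\lambda .
\]
The mean of $n(t)$ over these $t$ is at most
$\frac4\sigma\int_{5\sigma/4}^{7\sigma/4}\mu\,ds\le7m(\sigma)$. Averaging
\eqref{two} therefore gives
\begin{equation}\label{short}
n(s)\lesssim m(s+\lambda)+e^{3\lambda}.
\end{equation}

\noindent\underline{Conclusion.}
Insert \eqref{long} into \eqref{short} and take the supremum over
$0\le s\le S/4$:
\[
N\le C_3\Big(B+\frac{N+1}\lambda+e^{3\lambda}\Big),
\]
where $C_3$ does not depend on $\lambda$. The choice $\lambda=\max\{4,2C_3\}$ is
allowed because $h\gg1$. It lets us absorb $N$ into the left-hand side, and
leaves $N\lesssim1+B$.\qed

\begin{thebibliography}{99}

\bibitem{Ma} W.~V.~R. Malkus, The heat transport and spectrum of thermal
turbulence, \emph{Proc. R. Soc. Lond. A} 225 (1954), 196--212.

\bibitem{Ho} L.~N. Howard, Heat transport by turbulent convection,
\emph{J. Fluid Mech.} 17 (1963), 405--432.

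\bibitem{Bu} F.~H. Busse, On Howard's upper bound for heat transport by turbulent
convection, \emph{J. Fluid Mech.} 37 (1969), 457--477.

\bibitem{Ch} S.-K. Chan, Infinite Prandtl number turbulent convection,
\emph{Stud. Appl. Math.} 50 (1971), 13--49.

\bibitem{DC} C.~R. Doering and P. Constantin, Variational bounds on energy
dissipation in incompressible flows. III. Convection, \emph{Phys. Rev. E} 53
(1996), 5957--5981.

\bibitem{DOR} C.~R. Doering, F. Otto and M.~G. Reznikoff, Bounds on vertical heat
transport for infinite-Prandtl-number Rayleigh--B\'enard convection,
\emph{J. Fluid Mech.} 560 (2006), 229--241.

\bibitem{OS} F. Otto and C. Seis, Rayleigh--B\'enard convection: improved bounds
on the Nusselt number, \emph{J. Math. Phys.} 52 (2011), 083702.

\bibitem{IKP} G.~R. Ierley, R.~R. Kerswell and S.~C. Plasting,
Infinite-Prandtl-number convection. Part 2. A singular limit of upper bound
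theory, \emph{J. Fluid Mech.} 560 (2006), 159--227.

\bibitem{NO} C. Nobili and F. Otto, Limitations of the background field method
applied to Rayleigh--B\'enard convection, \emph{J. Math. Phys.} 58 (2017),
093102; arXiv:1605.08135.

\bibitem{CD} P. Constantin and C.~R. Doering, Infinite Prandtl number convection,
\emph{J. Stat. Phys.} 94 (1999), 159--172.

\bibitem{CM} S. Chanillo and A. Malchiodi, Sharp bounds on the Nusselt number in
Rayleigh--B\'enard convection and a bilinear estimate via Carleson measures,
arXiv:2001.01662.

\bibitem{FAW} G. Fantuzzi, A. Arslan and A. Wynn, The background method: theory
and computations, arXiv:2107.11206.

\bibitem{No} C. Nobili, The role of boundary conditions in scaling laws for
turbulent heat transport, arXiv:2112.15564.

\end{thebibliography}

\end{document}
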